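\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}{\R^m_{>0}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\xo}{x^{\circ}}
\newcommand{\po}{p^{\circ}}
\newcommand{\ph}{\hat{p}}
\newcommand{\Flow}{F_{\mathrm{low}}}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks

\begin{document}

\title[$\ell_1$-Norm Minimization with Fewer Least Squares Solves]{$\ell_1$-Norm Minimization with $\tilde{O}((n/\varepsilon)^{1/3})$ Weighted Least Squares Solves}
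\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the basis pursuit problem with $n$ equations and $m$ unknowns can be solved to relative error $\eps$ with $\Ot((n/\eps)^{1/3})$ weighted least squares solves by a randomized algorithm, and with $\Ot((m/\eps)^{1/3})$ solves by a deterministic one. This improves the bound $O(m^2/\eps^2)$ that Bonifaci derived from the dissipation potential, as well as the later bounds $\Ot(m^{1/3}\eps^{-2/3}+\eps^{-2})$ of Ene and Vladu and $\Ot(n^{1/3}\eps^{-2/3})$ of Jambulapati, Liu and Sidford. It also improves on interior point methods for $\eps\gg n^{-1/2}$. The algorithms smooth each dual constraint at the scale of its own slack, and run an accelerated Newton scheme in the norm of the current Laplacian-like matrix. The same improvement follows for $\ell_\infty$-regression.
\end{abstract}

\maketitle

\section{Introduction}
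\label{sec:intro}

Given a matrix $A\in\R^{n\times m}$ of rank $n$ and a vector $b\in\R^n$, the \emph{basis pursuit} problem is
\begin{align*}
\text{minimize } & \|s\|_1 \tag{BP}\\
\text{subject to } & As=b,\quad s\in\R^m.
\end{align*}
It is the standard convex relaxation of sparse recovery, it contains $\ell_1$-regression, and its dual is a form of $\ell_\infty$-regression.

Many algorithms for (BP) spend their time on one operation. They choose positive weights $x\in\R^m$, set $X=\diag(x)$, and solve a linear system with matrix $AXA\tp$. This amounts to minimizing the weighted sum of squares $s\tp X^{-1}s$ over a translate of $\ker A$, and we call it a \emph{solve}. Iteratively reweighted least squares (IRLS) methods, Newton methods for smoothed objectives and interior point methods all have this form. We ask how many solves are needed to reach relative error $\eps$, with no assumption on the conditioning of $A$ or the sparsity of the solution.

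Bonifaci \cite{Bonifaci} reformulated (BP) as the minimization of a convex function of the weights, the \emph{dissipation potential}, and obtained a method that uses $O(m^2/\eps^2)$ solves. To our knowledge, the best current bounds are $\Ot(n^{1/3}\eps^{-2/3})$, proved for the dual problem by Jambulapati, Liu and Sidford \cite{JLS}, and the interior point bound $\Ot(n^{1/2})$ of Lee and Sidford \cite{LS}.

We reduce the exponent of $1/\eps$ from $2/3$ to $1/3$ and keep the exponent of $n$. Our main result (Theorem \ref{thm:main}) is a randomized algorithm that, with high probability, uses
\[
O\bigl((n/\eps)^{1/3}\log^5(4m/\eps)\bigr)
\]
solves and returns $(1+\eps)$-approximate solutions of (BP), of its dual, and of the dissipation minimization problem. A deterministic variant satisfies the same bound with $m$ in place of $n$. If $\eps=n^{-a}$ with $0<a<1/2$ and $m$ is polynomial in $n$, the new bound is polynomially smaller than both of the best previous ones. For example, at $\eps=n^{-1/4}$ they both give $\Ot(n^{1/2})$, and ours gives $\Ot(n^{5/12})$. For $\eps\ll n^{-1/2}$ the interior point bound remains the better one. Table \ref{tab:bounds} summarizes the comparison.

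The gain comes from the geometry in which the problem is posed. A convex function whose Hessian is stable on unit balls can be minimized from distance $R$ in $\Ot(R^{2/3})$ Newton steps \cite{Ball}. Smoothing all dual constraints at scale $\eps$, as in \cite{JLS}, gives $R\approx\sqrt n/\eps$. We instead work in phases, each of which halves the duality gap, and smooth every constraint at the scale of its current slack. A constraint with large slack may then be violated by much more than $\eps$, but averaging with the previous dual point repairs the violation. As long as each slack is large compared with the corresponding \emph{effective resistance}, an identity for the dissipation potential gives $R\approx\sqrt{n/\eps}$. A weak barrier term restores this relation between slacks and resistances for the next phase.

Section \ref{sec:prelim} recalls the dissipation potential and defines the invariant that we maintain. Section \ref{sec:local} proves the distance bound. In Section \ref{sec:penalty} we construct the function that is minimized in a phase and show that its near-stationary points halve the gap. Section \ref{sec:algo} describes the algorithms and proves the main theorem, and Section \ref{sec:regression} applies it to regression.

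\emph{Related literature.}
The exponent $1/3$ in the dimension first appeared in the maximum flow algorithm of Christiano et al.~\cite{Christiano}, which Chin et al.~\cite{Chin} extended to regression. Ene and Vladu \cite{EV} gave an IRLS method for (BP) with $\Ot(m^{1/3}\eps^{-2/3}+\eps^{-2})$ iterations. Carmon et al.~\cite{Ball}, building on Monteiro and Svaiter \cite{MS}, proved the $\Ot(R^{2/3})$ bound mentioned above and applied it to $\ell_\infty$-regression. Jambulapati, Liu and Sidford \cite{JLS} combined it with Lewis weights to obtain a bound in terms of the rank. More recently, Ene, Nguyen and Vladu \cite{ENV} gave a simple IRLS method with $\Ot(n^{1/3}\eps^{-1}+\eps^{-2})$ iterations, and Manoj and Patel \cite{MP} extended the bound of \cite{JLS} to block norms. Both papers refer to that bound as the state of the art. Under a null space property of $A$, IRLS is known to converge linearly \cite{Daubechies,KMS}; we make no such assumption.

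As in \cite{Ball,JLS,LS}, the right-hand sides of our linear systems change from one solve to the next. The methods of \cite{Bonifaci,EV,ENV} change only the weights, so they are IRLS methods in a stricter sense, and they are simpler than ours.

Several of our tools are borrowed. The inner solver (Theorem \ref{thm:newton}) is a variant of the result of \cite{Ball}; see also \cite{CHJJS,Doikov}. We need a guarantee on the norm of the gradient, and we include a short proof in the style of level methods \cite{LNN,Lan}. The exponent $2/3$ is optimal in the oracle model of \cite{Ball}, which is why we work on reducing $R$. Our invariant resembles the wide neighborhoods of the central path \cite{Wright}, and weighting a barrier by leverage scores goes back to Vaidya \cite{Vaidya} and to Lee and Sidford \cite{LS}. Lemma \ref{lem:average} adapts the telescoping argument that Cohen, Cousins, Lee and Yang \cite{CCLY} used for the John ellipsoid, and effective resistances are estimated as in Spielman and Srivastava \cite{SS}. What is new here is the distance bound of Section \ref{sec:local}, together with a phase that both exploits it and restores its hypothesis.

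\emph{Notation.}
We write $a_j$ for the $j$th column of $A$ and $\ones$ for the all-ones vector. Absolute values of vectors and inequalities between vectors are taken coordinatewise. For a positive definite matrix $M$ we put $\|u\|_M=(u\tp Mu)^{1/2}$; the dual norm is $\|\cdot\|_{M^{-1}}$. A superscript on a vector, as in $x^k$, is an iteration index. Throughout, $0<\eps\le1$ and $\LL=\ln(4m/\eps)$, and $\Ot$ hides polylogarithmic factors. We work with exact real arithmetic and exact solves.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|l}
\textbf{Algorithm} & \textbf{Number of solves}\\
\hline
Chin et al.~\cite{Chin} & $\Ot(m^{1/3}\eps^{-8/3})$\\
Bonifaci \cite{Bonifaci} & $O(m^2\eps^{-2})$\\
Ene and Vladu \cite{EV} & $\Ot(m^{1/3}\eps^{-2/3}+\eps^{-2})$\\
Ene, Nguyen and Vladu \cite{ENV} & $\Ot(n^{1/3}\eps^{-1}+\eps^{-2})$\\
Jambulapati, Liu and Sidford \cite{JLS} & $\Ot(n^{1/3}\eps^{-2/3})$\\
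Lee and Sidford \cite{LS} & $\Ot(n^{1/2})$\\
\hline
Theorem \ref{thm:main}, deterministic & $\Ot(m^{1/3}\eps^{-1/3})$\\
Theorem \ref{thm:main}, randomized & $\Ot(n^{1/3}\eps^{-1/3})$
\end{tabular}
\bigskip
\caption{Worst-case bounds for $\ell_1$-norm minimization. The results of \cite{ENV,JLS} are stated for the dual problem.}
\label{tab:bounds}
\end{center}
\end{table}

\section{Basis pursuit, dissipation and centered pairs}
\label{sec:prelim}

\subsection{Assumptions and the dual problem}

We assume that $A$ has rank $n$ and that $b\ne0$. Let $\opt>0$ be the value of (BP), and let $s^*$ be an optimal solution. The linear programming dual of (BP) is
\begin{align*}
\text{maximize } & b\tp p \tag{D}\\
\text{subject to } & \|A\tp p\|_\infty\le1,\quad p\in\R^n.
\end{align*}
Since $b=As^*$, we have
\begin{equation}
\label{eq:weak}
b\tp p\le\opt\cdot\|A\tp p\|_\infty\qquad\text{for all }p\in\R^n.
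\end{equation}

\begin{definition}
The $j$th \emph{slack} of $p\in\R^n$ is $\sigma_j(p)=1-|a_j\tp p|$.
\end{definition}

Each $\sigma_j$ is concave and at most $1$. A point is feasible for (D) exactly when all its slacks are nonnegative.

\subsection{The dissipation potential and the duality gap}

The following objects are those of \cite{Bonifaci}.

\begin{definition}
For $x\in\pos$, the \emph{Laplacian-like matrix}, the \emph{dissipation potential} and the \emph{induced solution} are
\[
L(x)=AXA\tp,\qquad f(x)=\ones\tp x+b\tp L(x)^{-1}b,\qquad q(x)=XA\tp L(x)^{-1}b.
\]
\end{definition}

The function $f$ is convex, because $b\tp L(x)^{-1}b=\max_p\,(2b\tp p-p\tp L(x)p)$. It is shown in \cite{Bonifaci} that $\inf f=2\,\opt$. We use the two estimates behind this equality.

\begin{lemma}
\label{lem:basic}
Let $x\in\pos$.
\begin{enumerate}
\item[(i)] $Aq(x)=b$ and $\opt\le\|q(x)\|_1\le f(x)/2$.
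\item[(ii)] If $As=b$ for some $s$ with $|s|\le x$, then $f(x)/2\le\ones\tp x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=A\tp L(x)^{-1}b$ and $E=b\tp L(x)^{-1}b=\sum_jx_jd_j^2$. Clearly $Aq(x)=b$, and $\|q(x)\|_1=\sum_jx_j|d_j|\le(\ones\tp x+E)/2$. This is (i). Under the hypothesis of (ii), $E=s\tp d\le\sum_jx_j|d_j|\le(\ones\tp x+E)/2$, so $E\le\ones\tp x$.
\end{proof}

\begin{definition}
The \emph{gap} of a pair $(x,p)\in\pos\times\R^n$ is $\Gamma(x,p)=f(x)/2-b\tp p$.
\end{definition}

The gap is jointly convex. It splits into a complementarity term and a squared distance.

\begin{lemma}
\label{lem:identity}
For every $x\in\pos$ and every $p\in\R^n$, feasible or not,
\[
2\Gamma(x,p)=\sum_{j=1}^mx_j\bigl(1-(a_j\tp p)^2\bigr)+\bigl\|p-L(x)^{-1}b\bigr\|_{L(x)}^2.
\]
\end{lemma}

\begin{proof}
The last term equals $\sum_jx_j(a_j\tp p)^2-2b\tp p+b\tp L(x)^{-1}b$.
\end{proof}

\subsection{Effective resistances and centered pairs}

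\begin{definition}
For $x\in\pos$, the $j$th \emph{effective resistance} is $r_j(x)=a_j\tp L(x)^{-1}a_j$. It is the $j$th diagonal entry of the \emph{transfer matrix} $T(x)=A\tp L(x)^{-1}A$.
\end{definition}

\begin{lemma}
\label{lem:resistance}
We have $x_jr_j(x)\le1$ for all $j$, and $\sum_jx_jr_j(x)=n$. If $a_j\neq0$, then $1/r_j$ is concave on $\pos$.
\end{lemma}

\begin{proof}
The numbers $x_jr_j(x)$ form the diagonal of $X^{1/2}T(x)X^{1/2}$, which is an orthogonal projection of rank $n$. By the Cauchy--Schwarz inequality, $1/r_j(x)=\min\{p\tp L(x)p:a_j\tp p=1\}$, and this is a minimum of linear functions of $x$.
\end{proof}

Our algorithms maintain the following invariant.

\begin{definition}
\label{def:centered}
Let $\gamma>0$ and $\nu\ge1$. A pair $(x,p)\in\pos\times\R^n$ is \emph{$(\gamma,\nu)$-centered} if
\[
\Gamma(x,p)\le\gamma\qquad\text{and}\qquad\sigma_j(p)\ge\frac{\gamma}{\nu}\,r_j(x),\quad j=1,\ldots,m.
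\]
\end{definition}

In particular, $p$ is feasible for (D). By Lemma \ref{lem:resistance}, the second condition follows from the familiar centrality condition $x_j\sigma_j(p)\ge\gamma/\nu$. We will obtain the latter with $\nu=O(m)$, and the weaker condition of Definition \ref{def:centered} with $\nu=O(n)$.

\begin{remark}
Suppose that $A$ is the incidence matrix of a connected network with one row removed. Then $x$ is a vector of conductances, $p$ is a vector of node potentials, and $r_j(x)$ is the effective resistance between the ends of edge $j$. In a centered pair, the voltage across an edge can be close to its limit $1$ only if the ends of that edge are electrically well connected.
\end{remark}

\section{A distance bound for centered pairs}
\label{sec:local}

In this section and the next we fix a $(\gamma,\nu)$-centered pair $(\xo,\po)$ and put
\begin{equation}
\label{eq:phase}
U=\tfrac12f(\xo)+\gamma,\qquad\theta=\gamma/U,\qquad\ph=(1-\theta)\po,\qquad w_j=\sigma_j(\ph).
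\end{equation}
By Lemma \ref{lem:basic} and \eqref{eq:weak},
\begin{equation}
\label{eq:U}
\opt\le\tfrac12f(\xo)\le\opt+\gamma,\qquad\opt+\gamma\le U\le\opt+2\gamma.
\end{equation}
Thus $\theta\in(0,1)$ measures the current relative error. Since $\theta\,b\tp\po\le\theta\,\opt\le\gamma$, we also have
\begin{equation}
\label{eq:phat}
\opt-b\tp\ph\le\Gamma(\xo,\ph)\le2\gamma.
\end{equation}

\begin{theorem}
\label{thm:distance}
Let $L=L(\xo)$.
\begin{enumerate}
\item[(i)] For all $j$ we have $\theta\le w_j\le1$ and $\|a_j\|_{L^{-1}}\le w_j\sqrt{\nu/(\theta\gamma)}$.
\item[(ii)] If $b\tp p\ge\opt-\gamma/4$ and $\sigma_j(p)\ge-w_j/16$ for all $j$, then $\|p-\ph\|_L\le4\sqrt\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $w_j=\theta+(1-\theta)\sigma_j(\po)$ and $0\le\sigma_j(\po)\le1$. Hence $\max\{\theta,\sigma_j(\po)\}\le w_j\le1$, and
\[
\|a_j\|_{L^{-1}}^2=r_j(\xo)\le\frac{\nu}{\gamma}\,w_j\le\frac{\nu}{\theta\gamma}\,w_j^2.
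\]
This proves (i).

For (ii), first apply Lemma \ref{lem:identity} to $(\xo,\ph)$. Since $1-(a_j\tp\ph)^2\ge w_j\ge0$, inequality \eqref{eq:phat} gives
\[
\sum_j\xo_jw_j\le4\gamma\qquad\text{and}\qquad\|\ph-L^{-1}b\|_L^2\le4\gamma.
\]
Next apply the lemma to $(\xo,p)$. By \eqref{eq:U} we have $\Gamma(\xo,p)\le5\gamma/4$. Also $(a_j\tp p)^2-1\le(1+w_j/16)^2-1\le w_j/4$. Therefore
\[
\|p-L^{-1}b\|_L^2\le\frac{5\gamma}{2}+\frac14\sum_j\xo_jw_j\le4\gamma.
\]
The triangle inequality completes the proof.
\end{proof}

By (i), a step of length $\sqrt{\theta\gamma/\nu}$ in the norm $\|\cdot\|_L$ changes the $j$th slack by at most $w_j$. By (ii), every nearly feasible and nearly optimal point is within $4\sqrt{\nu/\theta}$ such steps of $\ph$. This is the radius $\sqrt{n/\eps}$ announced in the introduction.

\section{A penalized dual problem}
\label{sec:penalty}

We now build a smooth function in which the $j$th constraint of (D) is resolved only at scale $w_j$. It depends on a probability vector $\omega\in\R^m_{\ge0}$, which will be chosen in Section \ref{sec:algo}.

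\subsection{The penalty}

Let
\[
\mu=\gamma/32,\qquad\Lambda=16\ln(192m/\theta),
\]
so that $\Lambda\ge1$ and $6Ue^{-\Lambda/16}=\mu/m$. For $t\in\R$ define
\begin{equation}
\label{eq:psi}
\psi_j(t)=\frac{\mu\omega_j}{w_j}\Bigl(\frac\pi2+\arctan t\Bigr)+\frac{6U}{1+e^{-\Lambda(t-1/16)}}.
\end{equation}
The argument $t$ will be the violation of a constraint in units of $w_j$. For large negative $t$, the first term behaves like the derivative of a logarithmic barrier. The second term is negligible for $t\le0$ and prevents violations larger than $1/16$.

\begin{lemma}
\label{lem:psi}
For all $j$ and all $t\in\R$:
\begin{enumerate}
\item[(i)] $0<\psi_j(t)\le\pi\mu\omega_j/w_j+6U$, \ $0<\psi_j'(t)\le\mu\omega_j/w_j+2U\Lambda$, \ and $|\psi_j''(t)|\le\Lambda\psi_j'(t)$;
\item[(ii)] $-w_j\,t\,\psi_j(t)\le\mu\omega_j+\mu/m$;
\item[(iii)] $\psi_j(t)\ge\mu\omega_j/\bigl(w_j(1+\max\{0,-t\})\bigr)$;
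\item[(iv)] $\psi_j(t)\ge3U$ if $t\ge1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\arctan t$ and $1/(1+e^{-t})$ have a positive first derivative that bounds the absolute value of the second derivative. These first derivatives are at most $1$ and $1/4$, respectively. This gives (i), and (iv) is immediate.

Claims (ii) and (iii) are clear for $t\ge0$. For $t<0$ we have $\pi/2+\arctan t=\arctan(1/|t|)$, which lies between $1/(1+|t|)$ and $1/|t|$. This gives (iii), and shows that the first term of \eqref{eq:psi} contributes at most $\mu\omega_j$ in (ii). The second term contributes at most $(\mu/m)\,|t|e^{-\Lambda|t|}\le\mu/m$.
\end{proof}

\begin{definition}
Let $\Psi_j(t)=\int_0^t\psi_j$ and $t_j^\pm(p)=(\pm a_j\tp p-1)/w_j$. The \emph{penalized dual objective} is
\begin{equation}
\label{eq:F}
F(p)=-b\tp p+\sum_{j=1}^mw_j\bigl(\Psi_j(t_j^+(p))+\Psi_j(t_j^-(p))\bigr),\qquad p\in\R^n.
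\end{equation}
\end{definition}

We omit the argument $p$ when it is clear. With $s_j^\pm=\psi_j(t_j^\pm)>0$ and $\kappa_j=(\psi_j'(t_j^+)+\psi_j'(t_j^-))/w_j>0$, differentiation gives
\begin{equation}
\label{eq:derivatives}
\nabla F(p)=A(s^+-s^-)-b,\qquad\nabla^2F(p)=L(\kappa).
\end{equation}
In particular, $F$ is convex and its Hessian is a Laplacian-like matrix.

\subsection{Near-stationary points}

\begin{lemma}
\label{lem:stationary}
Suppose that $\nabla F(p)=A\xi$ with $\|\xi\|_1\le\mu$, and let $x=s^++s^-+|\xi|\in\pos$. Then
\[
\ones\tp x\le3U,\qquad\Gamma(x,p)\le7\mu,\qquad\sigma_j(p)\ge-w_j/16\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Let $d=A\tp p$, $D=\|d\|_\infty$, $s=s^+-s^-$ and $Z=\ones\tp(s^++s^-)$. By \eqref{eq:derivatives}, $A(s-\xi)=b$. Hence, by \eqref{eq:weak} and \eqref{eq:U},
\begin{equation}
\label{eq:sd}
s\tp d=b\tp p+\xi\tp d\le b\tp p+\mu D\le UD.
\end{equation}
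Since $1\mp d_j=-w_jt_j^\pm$, Lemma \ref{lem:psi}(ii) gives
\begin{equation}
\label{eq:Z}
Z-s\tp d=\sum_{j=1}^m\sum_{\pm}\bigl(-w_j\,t_j^\pm\,\psi_j(t_j^\pm)\bigr)\le4\mu.
\end{equation}

Suppose that $D>2$. Then one of the numbers $t_j^\pm$ equals $(D-1)/w_j>1$. By Lemma \ref{lem:psi}(iv), its term in \eqref{eq:Z} is at most $-3U(D-1)$, and the other terms still sum to at most $4\mu$. Thus $Z\le UD+4\mu-3U(D-1)<4\mu-U<0$, which is impossible.

So $D\le2$, and \eqref{eq:sd} and \eqref{eq:Z} give $Z\le2U+4\mu<3U$. By Lemma \ref{lem:psi}(iv), every $t_j^\pm$ is less than $1/16$, which is the claim on the slacks. Also $\ones\tp x\le Z+\mu\le3U$. Finally, $|s-\xi|\le x$, so Lemma \ref{lem:basic}(ii) yields
\[
\tfrac12f(x)\le\ones\tp x\le s\tp d+5\mu\le b\tp p+7\mu.\qedhere
\]
\end{proof}

The point $p$ need not be feasible for (D). We repair it by moving a fixed fraction of the way back to $\ph$.

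\begin{lemma}
\label{lem:repair}
In the setting of Lemma \ref{lem:stationary}, let $p'=(7p+\ph)/8$. Then
\[
\Gamma(x,p')\le\gamma/2\qquad\text{and}\qquad x_j\,\sigma_j(p')\ge\gamma\omega_j/512\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stationary} and the concavity of the slacks, $(16p+\ph)/17$ is feasible for (D). Its objective value is therefore at most $\opt$, and \eqref{eq:phat} gives $b\tp(p-\ph)\le\frac{17}{16}(\opt-b\tp\ph)\le17\gamma/8$. Hence
\[
\Gamma(x,p')=\Gamma(x,p)+\tfrac18\,b\tp(p-\ph)\le\frac{7\gamma}{32}+\frac{17\gamma}{64}<\frac\gamma2.
\]

Let $u_j=w_j+\max\{0,\sigma_j(p)\}$. By concavity, $\sigma_j(p')\ge(7\sigma_j(p)+w_j)/8$. The right-hand side is at least $u_j/8$ if $\sigma_j(p)\ge0$, and at least $w_j/16=u_j/16$ if $-w_j/16\le\sigma_j(p)<0$. On the other hand, one of $t_j^\pm(p)$ equals $-\sigma_j(p)/w_j$, so $x_j\ge\mu\omega_j/u_j$ by Lemma \ref{lem:psi}(iii). Thus $x_j\sigma_j(p')\ge\mu\omega_j/16=\gamma\omega_j/512$.
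\end{proof}

\subsection{Bounds on the derivatives and on the minimizer}

We measure distances with a multiple of $L(\xo)$. Set
\begin{equation}
\label{eq:parameters}
M=\frac{\Lambda^2\nu}{\theta\gamma}\,L(\xo),\qquad G=8mU,\qquad R=4\Lambda\sqrt{\nu/\theta},\qquad\eta=\frac{\mu\theta}{2\Lambda\sqrt\nu}.
\end{equation}

\begin{lemma}
\label{lem:regular}
The function $F$ has the following properties.
\begin{enumerate}
\item[(F.1)] $\|\nabla F(p)\|_{M^{-1}}\le G$ and $\nabla^2F(p)\preceq GM$ for all $p$.
\item[(F.2)] $|\nabla^3F(p)[u,u,v]|\le\|v\|_M\cdot u\tp\nabla^2F(p)\,u$ for all $p,u,v$.
\item[(F.3)] $F$ has a minimizer $p^*$ with $\|p^*-\ph\|_M\le R$.
\end{enumerate}
Moreover, if $\|\nabla F(p)\|_{M^{-1}}\le\eta$, then $\xi=\diag(\xo)A\tp L(\xo)^{-1}\nabla F(p)$ satisfies the hypothesis of Lemma \ref{lem:stationary}.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:distance}(i), $\|a_j\|_{M^{-1}}\le w_j/\Lambda\le1$. Since $\nabla F(p)=A(s^+-s^--s^*)$, Lemma \ref{lem:psi}(i) gives
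\[
\|\nabla F(p)\|_{M^{-1}}\le\sum_jw_j\max\{s_j^+,s_j^-\}+\opt\le\pi\mu+6mU+U\le G.
\]
Similarly,
\[
u\tp\nabla^2F(p)\,u=\sum_j\kappa_j(a_j\tp u)^2\le\sum_j\frac{\kappa_jw_j^2}{\Lambda^2}\,\|u\|_M^2\le(2\mu+4mU)\|u\|_M^2\le G\|u\|_M^2.
\]
This is (F.1). Property (F.2) follows from $\Lambda|a_j\tp v|/w_j\le\|v\|_M$ and
\[
|\nabla^3F(p)[u,u,v]|=\Bigl|\sum_j\frac{\psi_j''(t_j^+)-\psi_j''(t_j^-)}{w_j^2}(a_j\tp u)^2(a_j\tp v)\Bigr|\le\sum_j\kappa_j(a_j\tp u)^2\,\frac{\Lambda|a_j\tp v|}{w_j}.
\]

The $j$th summand in \eqref{eq:F} is an even convex function of $a_j\tp p$ whose slope at $+\infty$ is at least $6U$. Together with \eqref{eq:weak}, this shows that $F(p)-U\|A\tp p\|_\infty$ is bounded below. As $A$ has rank $n$, the function $F$ has a minimizer $p^*$. Apply Lemma \ref{lem:stationary} to $p^*$ with $\xi=0$. It gives $\sigma_j(p^*)\ge-w_j/16$ and, by Lemma \ref{lem:basic}(i), $b\tp p^*\ge\opt-7\mu\ge\opt-\gamma/4$. Now Theorem \ref{thm:distance}(ii) gives (F.3).

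For the last claim, $A\xi=\nabla F(p)$ by construction. By the Cauchy--Schwarz inequality and $\ones\tp\xo\le2U$,
\[
\|\xi\|_1\le(\ones\tp\xo)^{1/2}\,\|\nabla F(p)\|_{L(\xo)^{-1}}\le\sqrt{2U}\cdot\Lambda\sqrt{\frac{\nu}{\theta\gamma}}\cdot\eta=\frac{\mu}{\sqrt2}.\qedhere
\]
\end{proof}

\section{Algorithms for basis pursuit}
\label{sec:algo}

\subsection{Accelerated Newton scheme}
\label{sec:newton}

In this subsection $F$ is any convex $C^3$ function satisfying (F.1)--(F.3) for some positive definite $M$, some point $\ph$, and some $G>0$ and $R\ge1$. We write $\|\cdot\|=\|\cdot\|_M$ and $\|\cdot\|_*=\|\cdot\|_{M^{-1}}$. Given $0<\eta\le G$, we look for a point with $\|\nabla F\|_*\le\eta$. Property (F.2) is \emph{quasi-self-concordance} \cite{Bach}, and the rate $R^{2/3}$ proved below is that of \cite{Ball}.

The \emph{local search} from a point $y$ is the following sequence of regularized Newton steps (compare \cite{Doikov}).
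\begin{enumerate}
\item Set $z\leftarrow y$ and $\lambda\leftarrow4G$.
\item While $\|z-y\|<1/2$ and $\lambda>\eta$, set $\lambda\leftarrow\lambda/2$ and then
\begin{equation}
\label{eq:newton}
z\leftarrow z-\bigl(\nabla^2F(z)+\lambda M\bigr)^{-1}\bigl(\nabla F(z)+\lambda M(z-y)\bigr).
\end{equation}
\item Return $z$.
\end{enumerate}

\begin{lemma}
\label{lem:search}
The local search makes at most $\lceil\log_2(4G/\eta)\rceil$ steps. If $z$ is its output and $g=\nabla F(z)$, then $\|g\|_*\le\eta$ or $g\tp(y-z)\ge\|g\|_*/6$.
\end{lemma}

\begin{proof}
The bound on the number of steps is clear. We first show that, for any $z$ and any $\Delta$ with $\|\Delta\|\le1$,
\begin{equation}
\label{eq:taylor}
\|\nabla F(z+\Delta)-\nabla F(z)-\nabla^2F(z)\Delta\|_*\le\Delta\tp\nabla^2F(z)\Delta.
\end{equation}
Let $\phi(t)=\Delta\tp\nabla^2F(z+t\Delta)\Delta$. By (F.2), $\phi'\le\phi$, so $\phi(t)\le e^t\phi(0)$ for $t\ge0$. For $\|v\|=1$, the inner product of $v$ with the vector on the left of \eqref{eq:taylor} is
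\[
\int_0^1(1-t)\,\nabla^3F(z+t\Delta)[\Delta,\Delta,v]\,dt\le\phi(0)\int_0^1(1-t)e^t\,dt=(e-2)\phi(0).
\]
This proves \eqref{eq:taylor}.

Next we show that the loop preserves the inequality
\begin{equation}
\label{eq:loop}
\|\nabla F(z)+\lambda M(z-y)\|_*\le\lambda/4,
\end{equation}
which holds initially by (F.1). Consider a pass through the loop, and let $\lambda$ denote the halved value. By \eqref{eq:loop} for $2\lambda$, and since $\|z-y\|<1/2$, the vector $\rho=\nabla F(z)+\lambda M(z-y)$ has $\|\rho\|_*\le\lambda/2+\lambda/2=\lambda$. The step $\Delta$ taken in \eqref{eq:newton} satisfies
\[
\Delta\tp\nabla^2F(z)\Delta+\lambda\|\Delta\|^2=-\rho\tp\Delta\le\lambda\|\Delta\|.
\]
Hence $\|\Delta\|\le1$ and $\Delta\tp\nabla^2F(z)\Delta\le\lambda/4$. Moreover,
\[
\nabla F(z+\Delta)+\lambda M(z+\Delta-y)=\nabla F(z+\Delta)-\nabla F(z)-\nabla^2F(z)\Delta,
\]
so \eqref{eq:taylor} restores \eqref{eq:loop}.

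At termination let $\delta=\|z-y\|$. By \eqref{eq:loop}, $\|g\|_*\le\lambda(\delta+1/4)$ and $g\tp(y-z)\ge\lambda\delta(\delta-1/4)$. If $\delta<1/2$, then $\lambda\le\eta$, and so $\|g\|_*\le\eta$. Otherwise $\delta(\delta-1/4)/(\delta+1/4)\ge1/6$, which gives the second alternative.
\end{proof}

The \emph{accelerated scheme} keeps a point $p$ and a lower bound $\Flow$ on $\min F$. Initially $p=\ph$ and $\Flow=F(\ph)-GR$. Let $N=\lfloor(6R)^{2/3}\rfloor+1$. The scheme performs the following \emph{stage} $\lceil\log_{4/3}(2G^2R/\eta^2)\rceil$ times and then returns $p$.
\begin{enumerate}
\item Set $\ell\leftarrow(F(p)+\Flow)/2$ and $v\leftarrow\ph$.
\item Repeat until the stage has made $N$ descents or $N$ cuts:
\begin{enumerate}
\item Run the local search from $y=(1-\frac1N)p+\frac1Nv$. Let $z$ be its output and $g=\nabla F(z)$. If $\|g\|_*\le\eta$, stop the whole scheme and return $z$.
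\item If $F(z)\le(1-\frac1N)F(p)+\frac1N\ell$, set $p\leftarrow z$ (a \emph{descent}).
\item Otherwise set $v\leftarrow v-\frac N6M^{-1}g/\|g\|_*$ (a \emph{cut}).
\end{enumerate}
\item If the stage made $N$ cuts, set $\Flow\leftarrow\ell$.
\end{enumerate}

\begin{theorem}
\label{thm:newton}
The accelerated scheme returns a point at which $\|\nabla F\|_*\le\eta$. It solves $O(R^{2/3}\log^2(2GR/\eta))$ linear systems, each with matrix $M$ or $\nabla^2F(z)+\lambda M$ for some $z$ and some $\lambda>0$.
\end{theorem}

\begin{proof}
A stage runs fewer than $2N$ local searches, which gives the count. We show that each completed stage preserves $\Flow\le F(p^*)$ and multiplies $F(p)-\Flow$ by at most $3/4$. Initially $\Flow\le F(p^*)$ by (F.1) and (F.3).

Suppose that $F(p^*)\le\ell$, and consider a cut. The point $u=(1-\frac1N)p+\frac1Np^*$ satisfies $F(u)\le(1-\frac1N)F(p)+\frac1N\ell<F(z)$. By convexity, $g\tp(z-u)>0$. Lemma \ref{lem:search} then gives
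\[
g\tp(v-p^*)=N\,g\tp(y-u)\ge N\|g\|_*/6.
\]
So the cut decreases $\|v-p^*\|^2$ by at least $N^2/18-N^2/36=N^2/36$. This quantity starts at no more than $R^2<N^3/36$, and hence there are fewer than $N$ cuts. Consequently, step (3) changes $\Flow$ only when $\ell<F(p^*)$.

Let $\delta$ be the value of $F(p)-\Flow$ at the start of the stage. After $i$ descents, $F(p)-\ell\le(1-\frac1N)^i\delta/2$. If the stage ends with $N$ cuts, the new value of $F(p)-\Flow$ is thus at most $\delta/2$. If it ends with $N$ descents, the new value is at most $\delta/2+\delta/(2e)\le3\delta/4$.

If the scheme does not stop early, it follows that the final point has $F(p)-F(p^*)\le\eta^2/(2G)$. Since $\nabla^2F\preceq GM$, we conclude that $\|\nabla F(p)\|_*^2\le2G(F(p)-F(p^*))\le\eta^2$.
\end{proof}

\subsection{Halving the gap}

We apply the scheme to the penalized dual objective.

\begin{proposition}
\label{prop:reweight}
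Let $(\xo,\po)$ be $(\gamma,\nu)$-centered, let $U$ and $\theta$ be as in \eqref{eq:phase}, and let $\omega$ be a probability vector. With
\[
O\bigl((\nu/\theta)^{1/3}\log^{8/3}(2m\nu/\theta)\bigr)
\]
solves one can deterministically compute a pair $(x,p)=\mathcal R(\omega)\in\pos\times\R^n$ such that
\[
\ones\tp x\le3U,\qquad\Gamma(x,p)\le\gamma/2,\qquad x_j\,\sigma_j(p)\ge\gamma\omega_j/512\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:regular}, Theorem \ref{thm:newton} applies to \eqref{eq:F} with the parameters \eqref{eq:parameters}, and its output satisfies the hypothesis of Lemma \ref{lem:stationary}. Lemmas \ref{lem:stationary} and \ref{lem:repair} turn this output into the required pair, with one more solve to compute $\xi$. By \eqref{eq:derivatives} and \eqref{eq:parameters}, the matrices $M$ and $\nabla^2F(z)+\lambda M$ have the form $L(x')$ with explicit $x'\in\pos$, so each linear system is one solve. The count follows from $R^{2/3}=O((\nu/\theta)^{1/3}\Lambda^{2/3})$ and $GR/\eta=2048\,m\nu\Lambda^2\theta^{-5/2}$.
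\end{proof}

\begin{corollary}
\label{cor:det}
The pair $\mathcal R(\ones/m)$ is $(\gamma/2,\,256m)$-centered.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:resistance}, $\sigma_j(p)\ge\gamma/(512mx_j)\ge\gamma\,r_j(x)/(512m)$.
\end{proof}

\subsection{From the number of columns to the rank}

To obtain $\nu=O(n)$, we call $\mathcal R$ logarithmically many times and average the results. Each call takes as $\omega$ an estimate of the normalized leverage scores $x_jr_j(x)/n$ of the previous output. In this subsection and in the randomized algorithm we assume that the zero columns of $A$ have been deleted, so that $r_j(x)>0$.

\begin{definition}
A probability vector $\omega$ is \emph{admissible} for $x\in\pos$ if $\omega_j\ge x_jr_j(x)/(3n)$ for all $j$.
\end{definition}

\begin{lemma}[cf.\ \cite{SS}]
\label{lem:sketch}
Given $x\in\pos$ and $\zeta\in(0,1)$, one can compute with $\lceil32\ln(2m/\zeta)\rceil$ solves a probability vector that is admissible for $x$ with probability at least $1-\zeta$.
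\end{lemma}

\begin{proof}
Let $u\in\R^m$ be a standard Gaussian vector. The vector $T(x)X^{1/2}u$ costs one solve, and its covariance is $T(x)XT(x)=T(x)$. Let $\tilde r_j$ be the mean square of its $j$th coordinate over $k=\lceil32\ln(2m/\zeta)\rceil$ independent samples. Then $k\tilde r_j/r_j(x)$ has the $\chi^2_k$ distribution. We use the standard bound $\Pr[|\chi^2_k/k-1|\ge t]\le2e^{-kt^2/8}$, valid for $0<t<1$. It shows that, with probability at least $1-\zeta$, we have $\frac12r_j(x)\le\tilde r_j\le\frac32r_j(x)$ for all $j$. In that case $\omega_j=x_j\tilde r_j/\sum_ix_i\tilde r_i$ is admissible, by Lemma \ref{lem:resistance}.
\end{proof}

When all the $p^k$ are zero, the next lemma is essentially the argument of \cite{CCLY}.

\begin{lemma}
\label{lem:average}
Let $K\ge1$ and $\alpha>0$. Let $x^0,\ldots,x^K\in\pos$ with $x^K\le2^Kx^0$, and let $p^0,\ldots,p^K$ be feasible for {\rm(D)}. Suppose that
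\[
x_j^k\,\sigma_j(p^k)\ge\alpha\,x_j^{k-1}r_j(x^{k-1}),\qquad k=1,\ldots,K,\quad j=1,\ldots,m.
\]
Then the averages $\bar x$ and $\bar p$ of the two sequences satisfy $\sigma_j(\bar p)\ge\alpha\,r_j(\bar x)/8$ for all $j$.
\end{lemma}

\begin{proof}
Multiplying the hypotheses over $k$ gives
\[
\prod_{k=1}^K\frac{\sigma_j(p^k)}{r_j(x^{k-1})}\ge\alpha^K\,\frac{x_j^0}{x_j^K}\ge\Bigl(\frac\alpha2\Bigr)^K.
\]
The functions $\sigma_j$ and $1/r_j$ are concave, and they are nonnegative at the points considered. For each of them, apply Jensen's inequality, drop one term, and use $K/(K+1)\ge1/2$ and the inequality of arithmetic and geometric means. This yields
\[
\sigma_j(\bar p)\ge\frac12\Bigl(\prod_{k=1}^K\sigma_j(p^k)\Bigr)^{1/K},\qquad\frac1{r_j(\bar x)}\ge\frac12\Bigl(\prod_{k=1}^K\frac1{r_j(x^{k-1})}\Bigr)^{1/K}.
\]
The product of the right-hand sides is at least $\alpha/8$.
\end{proof}

A \emph{randomized phase} from a $(\gamma,\nu)$-centered pair $(\xo,\po)$ proceeds as follows. All calls to $\mathcal R$ refer to this same pair.
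\begin{enumerate}
\item Set $K=\lceil\log_2(1536m/\theta)\rceil$ and $(x^0,p^0)=\mathcal R(\ones/m)$.
\item For $k=1,\ldots,K$, compute $\omega^k$ from $x^{k-1}$ by Lemma \ref{lem:sketch}, and set $(x^k,p^k)=\mathcal R(\omega^k)$.
\item Return the average $(\bar x,\bar p)$ of the $K+1$ pairs.
\end{enumerate}

\begin{lemma}
\label{lem:rand}
If each $\omega^k$ is admissible for $x^{k-1}$, then $(\bar x,\bar p)$ is $(\gamma/2,\,6144n)$-centered.
\end{lemma}

\begin{proof}
By convexity, $\Gamma(\bar x,\bar p)\le\gamma/2$. By Proposition \ref{prop:reweight}, every $p^k$ is feasible for (D). Since slacks are at most $1$, the proposition also gives $x_j^0\ge\gamma/(512m)$. Together with $x_j^K\le3U$, this shows that $x_j^K/x_j^0\le1536m/\theta\le2^K$. By admissibility, Lemma \ref{lem:average} applies with $\alpha=\gamma/(1536n)$, and $\alpha/8=(\gamma/2)/(6144n)$.
\end{proof}

\subsection{The complete algorithm}

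Let $\nu=256m$ in the deterministic variant and $\nu=6144n$ in the randomized one.

\emph{Initial point.}
We first find a positive probability vector $\bar x$ with $r_j(\bar x)\le\nu$ for all $j$. In the deterministic variant, $\bar x=\ones/m$ has this property by Lemma \ref{lem:resistance}. In the randomized variant, let $x^0=\ones/m$ and $K=\lceil\log_2(2m)\rceil$. For $k=1,\ldots,K$, let $x^k$ be the vector computed from $x^{k-1}$ by Lemma \ref{lem:sketch}, and let $\bar x$ be the average of $x^0,\ldots,x^K$. If each $x^k$ is admissible for $x^{k-1}$, then Lemma \ref{lem:average} with $p^k=0$ and $\alpha=1/(3n)$ gives $r_j(\bar x)\le24n\le\nu$.

\begin{lemma}
\label{lem:init}
Let $\bar x$ be a positive probability vector with $r_j(\bar x)\le\nu$ for all $j$, and let $\gamma_0=\|b\|_{L(\bar x)^{-1}}$. Then $(\gamma_0\bar x,0)$ is $(\gamma_0,\nu)$-centered, and $\gamma_0\le\sqrt\nu\cdot\opt$.
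\end{lemma}

\begin{proof}
We have $f(\gamma_0\bar x)=2\gamma_0$, $r_j(\gamma_0\bar x)\le\nu/\gamma_0$ and $\sigma_j(0)=1$, so the pair is centered. Also $\gamma_0\le\sum_j|s_j^*|\,r_j(\bar x)^{1/2}\le\sqrt\nu\cdot\opt$.
\end{proof}

\emph{Main loop.}
\begin{enumerate}
\item Set $(x,p)\leftarrow(\gamma_0\bar x,0)$ and $\gamma\leftarrow\gamma_0$.
\item While $\gamma>\eps\,b\tp p$, perform a phase from $(\xo,\po)=(x,p)$. That is, replace $(x,p)$ by $\mathcal R(\ones/m)$ in the deterministic variant, and by the output of a randomized phase in the randomized variant. Then set $\gamma\leftarrow\gamma/2$.
\item Return $x$, $p$ and $s=q(x)$.
\end{enumerate}

\begin{theorem}
\label{thm:main}
Let $A\in\R^{n\times m}$ have rank $n$, let $b\ne0$ and $0<\eps\le1$, and put $\LL=\ln(4m/\eps)$. The deterministic variant uses $O((m/\eps)^{1/3}\LL^5)$ solves and returns $x\in\pos$, $p\in\R^n$ and $s\in\R^m$ such that
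\begin{equation}
\label{eq:output}
As=b,\qquad\|A\tp p\|_\infty\le1,\qquad\|s\|_1\le\tfrac12f(x)\le(1+\eps)\,b\tp p\le(1+\eps)\,\opt.
\end{equation}
For any $\zeta\in(0,1)$, with probability at least $1-\zeta$ the randomized variant returns such a triple after
\[
O\bigl((n/\eps)^{1/3}\LL^5+\LL^2\log(1/\zeta)\bigr)
\]
solves. The implied constants are absolute.
\end{theorem}

\begin{proof}
Assume for now that every call to Lemma \ref{lem:sketch} returns an admissible vector. By Lemma \ref{lem:init}, Corollary \ref{cor:det} and Lemma \ref{lem:rand}, the pair $(x,p)$ is $(\gamma,\nu)$-centered whenever the loop condition is tested. On exit, $p$ is therefore feasible for (D), and $f(x)/2\le b\tp p+\gamma\le(1+\eps)b\tp p$. With Lemma \ref{lem:basic}(i) and \eqref{eq:weak}, this proves \eqref{eq:output}.

A phase is performed only if $\gamma>\eps\,b\tp p\ge\eps(\opt-\gamma)$, and hence only if $\gamma>\eps\,\opt/2$. Since $\gamma_0\le\sqrt\nu\cdot\opt$, there are at most $1+\log_2(2\sqrt\nu/\eps)=O(\LL)$ phases. In each of them, \eqref{eq:U} gives
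\[
1/\theta\le2+\opt/\gamma\le4/\eps.
\]
So a phase calls $\mathcal R$ at most $O(\LL)$ times, and by Proposition \ref{prop:reweight} each call uses $O((\nu/\eps)^{1/3}\LL^{8/3})$ solves. Altogether these calls use $O((\nu/\eps)^{1/3}\LL^{14/3})$ solves. This completes the proof for the deterministic variant.

The same bounds show that, up to and including its first failure, Lemma \ref{lem:sketch} is invoked at most $J$ times, for some $J=O(\LL^2)$ that is known in advance. Run each invocation with fresh randomness and failure probability $\zeta/J$. With probability at least $1-\zeta$ none of them fails, and together they use $O(\LL^2(\LL+\log(1/\zeta)))$ solves.
\end{proof}

\begin{remark}
Apart from the solves, the algorithms use, per solve, $O(1)$ products of $A$ or $A\tp$ with a vector and $O(m)$ scalar operations. The latter include evaluations of elementary functions (each $\Psi_j$ has a closed form) and, in the randomized variant, Gaussian samples. The returned vector $p$ certifies the quality of $s$, so the output of a randomized run can be checked.
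\end{remark}

\section{Consequences for regression}
\label{sec:regression}

Part (i) of the next corollary improves the bound $\Ot(k^{1/3}\eps^{-2/3})$ of \cite[Theorem 2]{JLS}.

\begin{corollary}
Let $C\in\R^{m\times k}$ have rank $k\ge1$, and let $c\in\R^m$ lie outside its range. Count linear systems with matrices $C\tp WC$, where $W$ is diagonal and positive.
\begin{enumerate}
\item[(i)] With probability at least $1-1/m$, a $(1+\eps)$-approximate minimizer of $\|Cy-c\|_\infty$ can be computed with $O((k/\eps)^{1/3}\LL^5)$ such systems.
\item[(ii)] A $(1+\eps)$-approximate minimizer of $\|Cy-c\|_1$ can be computed deterministically with $O((m/\eps)^{1/3}\LL^5)$ such systems.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $n=k+1$ and $A=[\,C\ \ c\,]\tp$, and let $b$ be the last unit vector. With $p=(u,t)$, problem (D) asks to maximize $t$ subject to $\|Cu+tc\|_\infty\le1$. By linear programming duality, $\opt=1/\min_y\|Cy-c\|_\infty$. Theorem \ref{thm:main} provides a feasible point with $t\ge\opt/(1+\eps)$, and $y=-u/t$ is the required vector. By block elimination, a system with matrix $AXA\tp$ reduces to two systems with matrix $C\tp XC$.

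(ii) Let $A$ be a matrix of full row rank whose kernel is the range of $C$, and let $b=Ac$. The feasible points of (BP) are then the residuals $c-Cy$. We run the deterministic variant without forming $A$. Each point $p\in\R^n$ is stored as $A\tp p$, and $b\tp p=c\tp A\tp p$. By \eqref{eq:derivatives} and \eqref{eq:newton}, every right-hand side has the form $Av$ with $v$ known. A solve is thus a product $T(x)v$, and $\|Av\|_{L(x)^{-1}}^2=v\tp T(x)v$. The vector $XT(x)v$ minimizes $s\tp X^{-1}s$ over $v+\ker A$, so
\[
XT(x)v=v-C(C\tp X^{-1}C)^{-1}C\tp X^{-1}v.
\]
This takes one system of the stated form. One further system recovers $y$ from the final residual.
\end{proof}

\section{Conclusions}

Basis pursuit, its dual and dissipation minimization can all be solved to relative error $\eps$ with $\Ot((n/\eps)^{1/3})$ weighted least squares solves. The dissipation potential enters through Lemma \ref{lem:identity}: nearly optimal weights define a norm in which all nearly optimal dual points are close to each other.

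The bound agrees with the known $\Ot(n^{1/3})$ for constant $\eps$ and meets the interior point bound at $\eps=n^{-1/2}$. We do not know whether it is optimal between these two values. It counts exact solves, and we have not optimized its constants and logarithmic factors or tested the algorithms numerically. It remains open whether a simple update of the weights alone, such as those of \cite{Bonifaci,EV}, achieves the same bound. Our analysis also does not explain the geometric convergence observed in the experiments of \cite{Bonifaci}.

\end{document}
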